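\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\tr}{{\rm tr}_H\,}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\title{Determining functionals in probability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chueshov, Duan and Schmalfu{\ss} showed that finitely many functionals with
a small completeness defect determine, in probability, the long-time
behaviour of a dissipative random evolution equation. We give a short proof
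of this theorem. Gronwall's inequality is applied on a time window of fixed
length, and the past before the window enters only through boundedness in
probability. No temperedness is needed. The same argument applies directly
to the 2D Navier--Stokes equations with additive white noise, where it gives
the theorem of these authors under a weaker and explicit condition.
\end{abstract}

\section{Introduction}

The study of determining parameters goes back to Foias and Prodi \cite{FP}
and Ladyzhenskaya \cite{La}, who found that finitely many Fourier modes
govern the asymptotics of the 2D Navier--Stokes equations. In its general
form (see \cite{C98}) the problem is to find functionals $l_1,\dots,l_N$
such that, for any two solutions $u_1,u_2$ and as $t\to\infty$,
\[
\max_j|l_j(u_1(t)-u_2(t))|\to0\quad\mbox{implies}\quad u_1(t)-u_2(t)\to0 .
\]
The usual deterministic tool is the generalized Gronwall lemma of Foias,
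Manley, Temam and Treve \cite{FMTT} and Jones and Titi \cite{JT} (see also
\cite[Lemma 2.1]{IT}). Its hypotheses concern averages over windows
$[t,t+T]$.

\medskip
For stochastic equations the problem was treated for almost sure exponential
convergence in \cite{BF,FL} and for convergence in mean in \cite{C99}.
Chueshov, Duan and Schmalfu{\ss} \cite{CDS} treated convergence in
probability, with no rate. They apply Gronwall's inequality on all of
$[0,t]$, which produces a random convolution with a growing number of terms.
To pass to the limit they shift the noise backwards, dominate the terms by
temperedness, write the sum as an integral against a random measure, and
truncate both the integrand and the measure. The variant in \cite{CDS2}
relies on the same argument, and we know of no other proof. The application
to the Navier--Stokes equations in \cite{CDS} needs, in addition, an
Ornstein--Uhlenbeck change of variables, a random absorbing set, a Girsanov
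estimate for the moments of its radius, and temperedness in the enstrophy
norm.

\medskip
Here the convolution is never formed. We stop Gronwall's inequality after a
fixed time $T$. The difference of the solutions at the start of the window is
bounded in probability, so a large $T$ makes its contribution small. The
functionals contribute $T$ terms, each of which tends to zero as
$t\to\infty$. This is Lemma~\ref{gron}. It does not require stationarity, so
for the Navier--Stokes equations its hypotheses can be read off from the
energy balance.

The ingredients are classical. Lemma~\ref{gron} is a version in probability
of the lemma of \cite{FMTT,JT}, with limits taken in the order familiar from
\cite[Theorem 3.2]{Bil}. The differential inequalities for the difference of
two solutions are the usual ones and appear in \cite{CDS}. Bounding the mean
enstrophy by It\^o's formula is a standard step in stochastic Foias--Prodi
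estimates, see \cite{EMS,KS} and, for nudged equations, \cite{BFLZ}.

\medskip
In Section~2 we prove the main theorem \cite[Theorem 2.2]{CDS} and its
discrete-time companion \cite[Theorem 2.3]{CDS}, both under weaker
assumptions. In Section~3 we treat the Navier--Stokes equations and recover
\cite[Theorem 3.9]{CDS}. No result of \cite{CDS} is used.

\section{Existence of determining functionals}

Let $(\theta_t)_{t\in\mathbb R}$ be a measurable, measure preserving, ergodic
flow on a probability space $(\Omega,{\mathcal F},\PP)$. By Birkhoff's
theorem, $T^{-1}\int_0^T\xi(\theta_s\om)\,ds\to\EE\xi$ almost surely for
every integrable $\xi$. A {\em random dynamical system} (RDS) on a separable
Banach space $H$ is a measurable map $\phi$ with $\phi(0,\om,x)=x$ and the
cocycle property
\[
\phi(t+s,\om,x)=\phi(t,\theta_s\om,\phi(s,\om,x)),\qquad t,s\ge0,
\]
see \cite{Arn}. We call $\phi$ {\em dissipative} if there are a random set
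$B(\om)$ and a finite random variable $\rho$ such that
\begin{itemize}
\item $\|x\|_H\le\rho(\om)$ for $x\in B(\om)$;
\item $\phi(t,\om,B(\om))\subset B(\theta_t\om)$ for $t\ge0$;
\item $\PP\{\phi(t,\om,x(\om))\in B(\theta_t\om)\}\to1$ as $t\to\infty$, for
every $H$-valued random variable $x$.
\end{itemize}
For initial data $x_1,x_2$, which in this section may be random, we write
\[
u_i(t)=\phi(t,\om,x_i),\qquad w=u_1-u_2 .
\]
Let $\tau$ be the first integer $n\ge0$ at which both $u_i(n)$ lie in
$B(\theta_n\om)$. Then $\tau<\infty$ almost surely, and
\begin{equation}\label{tau}
u_1(t),u_2(t)\in B(\theta_t\om),\qquad \|w(t)\|_H\le2\rho(\theta_t\om)
\qquad\mbox{for }t\ge\tau .
\end{equation}

The main theorem concerns an RDS generated by an equation
\begin{equation}\label{evol}
\frac{du}{dt}+Au=F(u,\theta_t\om),\qquad u(0)=x,
\end{equation}
in a rigged Hilbert space $V\subset H\subset V'$. Here $A$ is a positive
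self-adjoint operator, $V=D(A^{1/2})$ and $\|\cdot\|_V=\|A^{1/2}\cdot\|_H$.
As in \cite{CDS}, solutions belong to
$C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$ and their differences obey the
energy identity: $\|w\|_H^2$ is locally absolutely continuous with derivative
$2\langle w',w\rangle$. This identity holds whenever
$w'\in L^2_{loc}([0,\infty);V')$, see \cite[Lemma III.1.2]{Tem}.

Let $\cL=\{l_1,\dots,l_N\}$ be a set of continuous linear functionals on $V$,
and put $|w|_\cL=\max_j|l_j(w)|$.

\begin{definition}[\cite{CDS}]\label{def}
The set $\cL$ is determining in probability if, for any two initial
conditions $x_1,x_2\in H$,
\begin{equation}\label{obs}
\int_t^{t+1}|w(s)|_\cL^2\,ds\to0\quad\mbox{in probability as }t\to\infty
\end{equation}
implies that $\|w(t)\|_H\to0$ in probability.
\end{definition}

The {\em completeness defect} of $\cL$ is
\[
\eps_\cL=\sup\{\|w\|_H:\ \|w\|_V\le1,\ |w|_\cL=0\}.
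\]
We use it through a known estimate (cf.\ \cite{C98}): for each
$0<\mu<\eps_\cL^{-2}$ there is a constant $C$ such that
\begin{equation}\label{defect}
\mu\|w\|_H^2\le\|w\|_V^2+C|w|_\cL^2,\qquad w\in V.
\end{equation}
To see this, let $P$ be the orthogonal projection in $V$ whose kernel is
$\{w:|w|_\cL=0\}$. Its range is finite-dimensional, $|\cdot|_\cL$ is a norm
on this range, and $|Pw|_\cL=|w|_\cL$. Hence
$\|w\|_H\le\|w-Pw\|_H+\|Pw\|_H\le\eps_\cL\|w\|_V+C'|w|_\cL$. Squaring and
using Young's inequality gives (\ref{defect}).

\begin{lemma}\label{gron}
Let $0<\beta<\gamma$, and let $y,\alpha,\eta$ be nonnegative measurable
processes. Suppose that, from an almost surely finite random time $\sigma$
on, $y$ is locally absolutely continuous, $\alpha$ and $\eta$ are locally
integrable, and
\[
y'+\gamma y\le\alpha y+\eta\qquad\mbox{a.e.}
\]
Assume that
\begin{itemize}
\item[\rm(a)] $\lim_{K\to\infty}\limsup_{t\to\infty}\PP\{y(t)>K\}=0$;
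\item[\rm(b)] $\lim_{T\to\infty}\limsup_{t\to\infty}
\PP\{\int_t^{t+T}\alpha\,ds>\beta T\}=0$;
\item[\rm(c)] $\int_t^{t+1}\eta\,ds\to0$ in probability as $t\to\infty$.
\end{itemize}
Then $y(t)\to0$ in probability.
\end{lemma}

\begin{proof}
On the event where $t\ge\sigma$, $y(t)\le K$ and
$\int_t^{t+T}\alpha\,ds\le\beta T$, Gronwall's inequality gives
\[
y(t+T)\le Ke^{-(\gamma-\beta)T}+e^{\beta T}\int_t^{t+T}\eta\,ds .
\]
Fix $\delta,K>0$, and let $T$ be any integer so large that the first term is
at most $\delta$. By (c), the second term tends to zero in probability as
$t\to\infty$. Since also $\PP\{\sigma>t\}\to0$, we get
\[
\limsup_{t\to\infty}\PP\{y(t)>2\delta\}\le
\limsup_{t\to\infty}\PP\{y(t)>K\}+
\limsup_{t\to\infty}\PP\Big\{\int_t^{t+T}\alpha\,ds>\beta T\Big\}.
\]
Now let $T\to\infty$ and then $K\to\infty$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
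Let the RDS $\phi$ generated by (\ref{evol}) be dissipative, with
$B(\om)\subset V$. Suppose that there are a constant $c>0$ and a measurable
function $\psi\ge0$ such that, for all $x_1,x_2\in B(\om)$,
\begin{equation}\label{mono}
\begin{split}
\langle-A(x_1-x_2)&+F(x_1,\om)-F(x_2,\om),\,x_1-x_2\rangle\\
&\le-c\|x_1-x_2\|_V^2+\psi(x_1,x_2,\om)\|x_1-x_2\|_H^2 .
\end{split}
\end{equation}
Suppose also that, for some $m>0$, the random variable
\[
\Lambda(\om)=\frac1m\sup_{x_1,x_2\in B(\om)}\int_0^m
\psi(\phi(t,\om,x_1),\phi(t,\om,x_2),\theta_t\om)\,dt
\]
satisfies $\EE\Lambda<c\,\eps_\cL^{-2}$. Then $\cL$ is determining in
probability, even when random initial data are admitted.
\end{theorem}

\begin{proof}
1) Assume (\ref{obs}). Choose $\beta$ and $\mu<\eps_\cL^{-2}$ with
$2\EE\Lambda<\beta<\gamma:=2c\mu$. Put
\[
y=\|w\|_H^2,\qquad \alpha(t)=2\psi(u_1(t),u_2(t),\theta_t\om),\qquad
\eta=2cC|w|_\cL^2,
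\]
where $\alpha(t)=0$ for $t<\tau$. For a.e.\ $t\ge\tau$, the energy identity,
(\ref{mono}) and (\ref{defect}) give
\[
y'\le-2c\|w\|_V^2+\alpha y\le-\gamma y+\alpha y+\eta .
\]
We apply Lemma~\ref{gron} with $\sigma=\tau+m$. Condition (c) is (\ref{obs}).
Condition (a) follows from (\ref{tau}), because the law of
$\rho(\theta_t\om)$ does not depend on $t$.

2) It remains to check (b). By (\ref{tau}) and the cocycle property,
\[
\frac1m\int_s^{s+m}\alpha(r)\,dr\le2\Lambda(\theta_s\om)\qquad\mbox{for }
s\ge\tau .
\]
Let $t\ge\sigma$ and integrate over $s\in[t-m,t+T]$. Each $r\in[t,t+T]$ is
covered by the values $s\in[r-m,r]$, so
\[
\int_t^{t+T}\alpha(r)\,dr\le2\int_{t-m}^{t+T}\Lambda(\theta_s\om)\,ds .
\]
In particular $\alpha$ is almost surely locally integrable on
$[\sigma,\infty)$. The law of the right-hand side does not depend on $t$.
Therefore
\[
\limsup_{t\to\infty}\PP\Big\{\int_t^{t+T}\alpha\,dr>\beta T\Big\}\le
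\PP\Big\{\frac2T\int_0^{T+m}\Lambda(\theta_s\om)\,ds>\beta\Big\}.
\]
As $2\EE\Lambda<\beta$, this tends to zero as $T\to\infty$ by Birkhoff's
theorem.
\end{proof}

\begin{remark}{\rm
Theorem 2.2 of \cite{CDS} assumes in addition that $B$ is compact, and that
$\sup_{x\in B(\om)}\|x\|_V^2$ is tempered and locally integrable along the
flow. Of this we have used only that $B(\om)$ is bounded in $H$. Also, the
proof in \cite{CDS} applies the ergodic theorem to the single map $\theta_m$,
which need not be ergodic when the flow is. The integration over $s$ in
step 2 avoids this point.}
\end{remark}

The window argument also proves the second theorem of \cite{CDS}, which is
designed for the random squeezing property of \cite{FL}. We omit the
temperedness and growth assumptions made there.

\begin{theorem}\label{squeeze}
Let $\phi$ be a dissipative RDS on $H$. Suppose that, for all
$x_1,x_2\in B(\om)$ and $t\in[0,1]$,
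\begin{align*}
\|\phi(t,\om,x_1)-\phi(t,\om,x_2)\|_H&\le M(\om)\|x_1-x_2\|_H,\\
\|\phi(1,\om,x_1)-\phi(1,\om,x_2)\|_H&\le
{\mathcal N}(\phi(1,\om,x_1)-\phi(1,\om,x_2))\\
&\qquad+e^{\int_0^1r(\theta_s\om)ds}\|x_1-x_2\|_H .
\end{align*}
Here $M$ is a finite random variable, ${\mathcal N}\ge0$ is a measurable
function on $H$, and $r$ is integrable with $\EE r<0$. If
${\mathcal N}(w(n))\to0$ in probability along the integers, then
$\|w(t)\|_H\to0$ in probability.
\end{theorem}

\begin{proof}
For integers $n\ge\tau$ and $T\ge1$, iterate the second inequality $T$ times
and use (\ref{tau}):
\[
\|w(n+T)\|_H\le2\rho(\theta_n\om)e^{\int_n^{n+T}r(\theta_s\om)ds}
+e^{\int_n^{n+T}|r(\theta_s\om)|ds}\sum_{j=1}^T{\mathcal N}(w(n+j)).
\]
The laws of the first term and of the factor before the sum do not depend on
$n$. So the last term tends to zero in probability as $n\to\infty$, and
\[
\limsup_{n\to\infty}\PP\{\|w(n)\|_H>2\delta\}\le
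\PP\big\{2\rho(\om)e^{\int_0^Tr(\theta_s\om)ds}>\delta\big\}
\]
for every $\delta>0$. By Birkhoff's theorem the right-hand side tends to zero
as $T\to\infty$. Finally, $\|w(t)\|_H\le M(\theta_n\om)\|w(n)\|_H$ for
$n=[t]\ge\tau$, and the law of $M(\theta_n\om)$ does not depend on $n$.
\end{proof}

\section{Application to the stochastic 2D Navier--Stokes equations}

Let $D\subset\mathbb R^2$ be a bounded smooth domain. Let $V$ be the space of
divergence free fields in $H_0^1(D)^2$ with $\|v\|_V=\|\nabla v\|_{L^2}$, and
let $H$ be its closure in $L^2(D)^2$. Then
$\lambda_1\|v\|_H^2\le\|v\|_V^2$, where $\lambda_1$ is the first Dirichlet
eigenvalue of $-\Delta$. We consider
\begin{equation}\label{ns}
dv+(\nu Av+G(v))\,dt=f\,dt+dW,\qquad v(0)=x\in H .
\end{equation}
Here $\nu>0$, $f\in H$, $A$ is the Stokes operator, and $W$ is a Wiener
process in $H$ with covariance $Q$, $\tr Q<\infty$. The nonlinearity is given
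by $\langle G(v),u\rangle=b(v,v,u)$, where
$b(u_1,u_2,u_3)=\int_D(u_1\cdot\nabla)u_2\cdot u_3$. This is the equation of
\cite{CDS}, where half of the viscous term is counted with the nonlinearity
and $W$ is required to take values in $H^2$.

We need two standard facts. First, for $u,v\in V$,
\begin{equation}\label{tri}
b(u,v,v)=0,\qquad |b(u,v,u)|\le\sqrt2\,\|u\|_H\|u\|_V\|v\|_V,
\end{equation}
see \cite[Lemmas II.1.3 and III.3.4]{Tem}. In particular
$\|G(v)\|_{V'}\le\sqrt2\|v\|_H\|v\|_V$. Second, (\ref{ns}) has a unique
solution with paths in $C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$. It is
adapted, satisfies
$\EE(\sup_{t\le T}\|v\|_H^2+\int_0^T\|v\|_V^2dt)<\infty$ for all $T$, and
obeys It\^o's formula
\begin{equation}\label{ito}
d\|v\|_H^2+2\nu\|v\|_V^2\,dt=(2(f,v)_H+\tr Q)\,dt+2(v,dW)_H,
\end{equation}
see \cite[Theorem 2.4]{CM} and \cite[Theorem 4.2.5]{LR}. We put
\[
\kappa=\nu^{-1}\|f\|_{V'}^2+\tr Q .
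\]

\begin{lemma}\label{energy}
Every solution of (\ref{ns}) satisfies
$\EE\|v(t)\|_H^2\le R:=\|x\|_H^2+\kappa/(\nu\lambda_1)$. Moreover, for all
$t\ge0$ and $T,\delta>0$,
\[
\PP\Big\{\nu\int_t^{t+T}\|v\|_V^2\,ds>(\kappa+\delta)T\Big\}\le
\frac{R+2(RT\,\tr Q)^{1/2}}{\delta T}.
\]
\end{lemma}

\begin{proof}
We have $2(f,v)_H\le\nu\|v\|_V^2+\nu^{-1}\|f\|_{V'}^2$. Taking expectations in
(\ref{ito}) therefore gives
$\frac{d}{dt}\EE\|v\|_H^2+\nu\lambda_1\EE\|v\|_H^2\le\kappa$, and the first
claim follows. Integrating (\ref{ito}) over $[t,t+T]$ gives
\[
\nu\int_t^{t+T}\|v\|_V^2\,ds-\kappa T\le
\|v(t)\|_H^2+2\Big|\int_t^{t+T}(v,dW)_H\Big|.
\]
The stochastic integral has second moment
$\EE\int_t^{t+T}(Qv,v)_H\,ds\le RT\,\tr Q$. Now apply Markov's inequality to
the right-hand side.
\end{proof}

\begin{theorem}\label{nsthm}
Let $\cL$ be a finite set of continuous linear functionals on $V$ such that
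\begin{equation}\label{cond}
\frac{2}{\nu^4}\|f\|_{V'}^2+\frac{2}{\nu^3}\tr Q<\eps_\cL^{-2}.
\end{equation}
Then $\cL$ is determining in probability for (\ref{ns}).
\end{theorem}

\begin{proof}
Let $v_1,v_2$ be two solutions whose difference $w=v_1-v_2$ satisfies
(\ref{obs}). The noise cancels, so $w'+\nu Aw+G(v_1)-G(v_2)=0$ and
$w'\in L^2_{loc}([0,\infty);V')$. By (\ref{tri}), $y=\|w\|_H^2$ satisfies
\[
y'+2\nu\|w\|_V^2=-2b(w,v_1,w)\le\nu\|w\|_V^2+\frac2\nu\|v_1\|_V^2\,y .
\]
By (\ref{cond}) we can choose $\delta>0$ and $\mu$ with
$2(\kappa+\delta)/\nu^3<\mu<\eps_\cL^{-2}$. Then (\ref{defect}) gives the
inequality of Lemma~\ref{gron} with $\sigma=0$ and
\[
\alpha=\frac2\nu\|v_1\|_V^2,\qquad\eta=\nu C|w|_\cL^2,\qquad
\beta=\frac{2(\kappa+\delta)}{\nu^2}<\gamma=\nu\mu .
\]
Conditions (a) and (b) follow from the two claims of Lemma~\ref{energy}, and
(c) is (\ref{obs}).
\end{proof}

It remains to compare (\ref{cond}) with the hypothesis of
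\cite[Theorem 3.9]{CDS}. That hypothesis asks for a number $k>0$ which
satisfies, besides one further inequality,
\begin{equation}\label{old1}
16\,\tr Q<(k+1)\nu^3\lambda_1
\end{equation}
and
\begin{equation}\label{old2}
\frac4\nu\Big(\frac4{\nu^2}\|f\|_{V'}^2+g_k\Big)(1+h_k)
+\frac{2\,\tr Q}{(k+1)\nu}<\nu\eps_\cL^{-2}.
\end{equation}
Here $h_k\ge0$ is a quantity involving $\tr(QA^2)$, and
\[
g_k=a_0\frac{\tr Q}{\nu}\Big(k+\frac{a_1\tr Q}{(k+1)^2\lambda_1\nu^3}\Big).
\]
The absolute constants $a_0,a_1$ are not specified in \cite{CDS}. The proof
there produces $a_0\ge1/2$, since $g_k$ has to absorb a term
$k\,\tr Q/(2\nu)$.

\begin{coro}
For any $a_0\ge1/12$, $a_1\ge0$ and $h_k\ge0$, conditions (\ref{old1}) and
(\ref{old2}) imply that $\cL$ is determining in probability for (\ref{ns}).
\end{coro}

\begin{proof}
Put $p=\nu^{-4}\|f\|_{V'}^2$ and $q=\nu^{-3}\tr Q$. By
Theorem~\ref{nsthm} it suffices to show that $2p+2q<\eps_\cL^{-2}$. From
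(\ref{old2}) we have $16p+4a_0kq<\eps_\cL^{-2}$. If $k\ge6$, then
$4a_0k\ge2$ and we are done. If $k<6$, then (\ref{old1}) and Poincar\'e's
inequality give $2q<\frac78\lambda_1\le\frac78\eps_\cL^{-2}$, while
$2p<\frac18\eps_\cL^{-2}$.
\end{proof}

\begin{remark}{\rm
In this section the initial data are points of $H$, as in
Definition~\ref{def} and in \cite[Definition 2.1]{CDS}. Since
Lemma~\ref{energy} uses It\^o's formula, it does not cover random data that
depend on the future of the noise. Theorems~\ref{main} and~\ref{squeeze} have
no such restriction.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arn} L. Arnold, {\em Random Dynamical Systems}, Springer, 1998.

\bibitem{BF} L. C. Berselli and F. Flandoli, Remarks on determining
projections for stochastic dissipative equations, {\em Discrete Contin.
Dynam. Systems} 5 (1999), 197--214.

\bibitem{BFLZ} H. Bessaih, B. Ferrario, O. Landoulsi and M. Zanella,
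Continuous data assimilation for 2D stochastic Navier--Stokes equations,
arXiv:2512.15184.

\bibitem{Bil} P. Billingsley, {\em Convergence of Probability Measures},
2nd ed., Wiley, 1999.

\bibitem{C98} I. Chueshov, Theory of functionals that uniquely determine the
asymptotic dynamics of infinite-dimensional dissipative systems,
{\em Russian Math. Surveys} 53 (1998), 731--776.

\bibitem{C99} I. Chueshov, On determining functionals for stochastic
Navier--Stokes equations, {\em Stochastics Stochastics Rep.} 68 (1999),
45--64.

\bibitem{CDS} I. Chueshov, J. Duan and B. Schmalfu{\ss}, Determining
functionals for random partial differential equations, {\em NoDEA} 10 (2003),
431--454; arXiv:math/0409481.

\bibitem{CDS2} I. Chueshov, J. Duan and B. Schmalfu{\ss}, Probabilistic
dynamics of two-layer geophysical flows, {\em Stoch. Dyn.} 1 (2001),
451--475; arXiv:math/0104143.

\bibitem{CM} I. Chueshov and A. Millet, Stochastic 2D hydrodynamical type
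systems: well posedness and large deviations, {\em Appl. Math. Optim.} 61
(2010), 379--420; arXiv:0807.1810.

\bibitem{EMS} W. E, J. C. Mattingly and Ya. Sinai, Gibbsian dynamics and
ergodicity for the stochastically forced Navier--Stokes equation,
{\em Comm. Math. Phys.} 224 (2001), 83--106.

\bibitem{FL} F. Flandoli and J. A. Langa, Determining modes for dissipative
random dynamical systems, {\em Stochastics Stochastics Rep.} 66 (1999),
1--25.

\bibitem{FMTT} C. Foias, O. Manley, R. Temam and Y. Treve, Asymptotic
analysis of the Navier--Stokes equations, {\em Physica D} 9 (1983), 157--188.

\bibitem{FP} C. Foias and G. Prodi, Sur le comportement global des solutions
non-stationnaires des \'equations de Navier--Stokes en dimension 2,
{\em Rend. Sem. Mat. Univ. Padova} 39 (1967), 1--34.

\bibitem{IT} A. A. Ilyin and E. S. Titi, Sharp estimates for the number of
degrees of freedom for the damped-driven 2D Navier--Stokes equations,
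{\em J. Nonlinear Sci.} 16 (2006), 233--253; arXiv:math/0507327.

\bibitem{JT} D. A. Jones and E. S. Titi, Upper bounds on the number of
determining modes, nodes, and volume elements for the Navier--Stokes
equations, {\em Indiana Univ. Math. J.} 42 (1993), 875--887.

\bibitem{KS} S. Kuksin and A. Shirikyan, Coupling approach to white-forced
nonlinear PDEs, {\em J. Math. Pures Appl.} 81 (2002), 567--602.

\bibitem{La} O. A. Ladyzhenskaya, A dynamical system generated by the
Navier--Stokes equations, {\em J. Soviet Math.} 3 (1975), 458--479.

\bibitem{LR} W. Liu and M. R\"ockner, {\em Stochastic Partial Differential
Equations: An Introduction}, Springer, 2015.

\bibitem{Tem} R. Temam, {\em Navier--Stokes Equations: Theory and Numerical
Analysis}, North-Holland, 1979.

\end{thebibliography}

\end{document}
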